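\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, mathtools, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title[The optimal combination theorem for open covers]{The optimal combination theorem for open covers with $\pi_1$-constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{setup}[defn]{Setup}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\numberwithin{equation}{section}
\newcommand{\enum}{\rm{(\roman*)}}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\AME}{\mathsf{Am}}
\newcommand{\pt}{\mathrm{pt}}
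\newcommand{\data}{(\mathbf{c},\mathbf{g},\mathbf{b})}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\TC}{TC}

\begin{document}

\begin{abstract}
Let~$G$ be a group acting on a contractible CW-complex~$X$ and let~$\calF$ be a family of subgroups.
We determine the best possible upper bound for the generalised Lusternik--Schnirelmann category~$\cat_\calF(G)$ in terms of the $\calF$-categories, the cohomological dimensions, and the $\calF$-geometric dimensions of the stabilisers in each dimension.
This improves the combination theorem of Capovilla--Li--L\"oh.
The amenable family behaves better than a general one: vertex stabilisers of category at most one force $\cat_\AME(G)\le \dim(X)+1$, whereas the optimal bound for arbitrary families is $2\dim(X)+1$.
We apply these results to the simplicial volume of fibre bundles and gluings and to the topological complexity of free products.
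\end{abstract}

\maketitle

\section{Introduction}
An action of a group~$G$ on a contractible complex often allows one to bound an invariant of~$G$ by invariants of the cell stabilisers~$G_\sigma$.
We find the optimal bound of this kind for the minimal size of open covers with constraints on fundamental groups.

\subsection*{Category and dimensions}
Let~$\calF$ be a \emph{family} of subgroups of~$G$, i.e., a non-empty collection that contains all conjugates and all subgroups of its members.
For a connected CW-complex~$Y$ with fundamental group~$G$, the \emph{$\calF$-category} $\cat_\calF(Y)$ is the least~$m$ such that~$Y$ is a union of $m+1$ open sets, all of whose path-components have $\pi_1$-image in~$\calF$.
One sets $\cat_\calF(G)\coloneqq\cat_\calF(BG)$~\cite{CLM22}.
The trivial family gives the cohomological dimension~$\cd(G)$~\cite{EG57,Sta68,Swa69}.
The family~$\AME$ of amenable subgroups gives the invariant in Gromov's vanishing theorem for simplicial volume~\cite{Gromov82}.

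We write~$\gd(G)$ for the minimal dimension of a model for~$EG$, and~$\gd_\calF(G)$ for the minimal dimension of a model for the classifying space~$E_\calF G$.
For a subgroup~$H$ of~$G$, the symbols $\cat_\calF(H)$ and~$\gd_\calF(H)$ refer to the family of those members of~$\calF$ that lie in~$H$.
None of these invariants increases on passing to a subgroup.

Our starting point is the main result of Capovilla--Li--L\"oh.

\begin{thm}[{\cite[Theorem~2.6]{CLL25}}]
\label{thm:CLL}
Let~$X$ be an $n$-dimensional contractible $G$-CW-complex.
Set $d_0\coloneqq\sup_{\dim\sigma=0}\cat_\calF(G_\sigma)$ and, for each~$i\ge 1$, let~$d_i$ be either one of
\[
	\max\Bigl\{d_{i-1},\ \sup_{\dim\sigma=i}\bigl(\gd(G_\sigma)+i\bigr)\Bigr\},
	\qquad
	d_{i-1}+\sup_{\dim\sigma=i}\bigl(\cat_\calF(G_\sigma)+1\bigr).
\]
Then $\cat_\calF(G)\le d_n$.
\end{thm}

Here and below, contractibility is meant non-equivariantly.
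A different estimate comes from L\"uck's construction of classifying spaces~\cite[proof of Theorem~3.1]{Lueck00}:
\begin{equation}
\label{eqn:Lueck}
	\cat_\calF(G)\le\sup_\sigma\bigl(\gd_\calF(G_\sigma)+\dim(\sigma)\bigr).
\end{equation}
More recently, such combination estimates have been applied to graph products of pairs~\cite{GP26}, and Espinosa Baro--Mescher~\cite{EM26} have studied~$\cat_\calF$ through obstruction theory and Adamson cohomology.

\subsection*{Combination theorems}
Theorem~\ref{thm:CLL} and~\eqref{eqn:Lueck} measure the stabilisers in three ways.
We determine exactly what these measurements together imply about~$\cat_\calF(G)$.

\begin{defn}
\label{defn:D}
Let~$n\in\IN$ and let $\mathbf{c}=(c_0,\ldots,c_n)$, $\mathbf{g}=(g_0,\ldots,g_n)$, and $\mathbf{b}=(b_0,\ldots,b_n)$ be sequences in~$\IN\cup\{\infty\}$.
A $G$-CW-complex~$X$ has \emph{type~$\data$ with respect to~$\calF$} if $\dim(X)\le n$ and every $i$-cell~$\sigma$ satisfies
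\[
	\cat_\calF(G_\sigma)\le c_i,\qquad \cd(G_\sigma)\le g_i,\qquad \gd_\calF(G_\sigma)\le b_i.
\]
We set
\[
	D\data\coloneqq\max_{0\le i_0<\dots<i_r\le k\le n}\
	\min\Bigl\{k+g_k,\ \ k+\sum_{s=0}^r c_{i_s},\ \ \min_{0\le s\le r}\bigl(b_{i_s}+i_s-s\bigr)\Bigr\},
\]
where the maximum is taken over all~$r\ge 0$ and all such indices $i_0,\ldots,i_r,k$.
\end{defn}

The choice $r=0$, $i_0=k=n$ shows that $D\data\ge n$.

\begin{thm}
\label{thm:optimal}
Let $\mathbf{c},\mathbf{g},\mathbf{b}$ be as in Definition~\ref{defn:D}.
\begin{enumerate}[label=\enum]
\item\label{item:upper}
If a group~$G$ admits a contractible $G$-CW-complex of type~$\data$ with respect to a family~$\calF$, then
\[
	\cat_\calF(G)\le D\data.
\]
\item\label{item:sharp}
If the three sequences are non-increasing, then $D\data$ is the supremum of~$\cat_\calF(G)$ over all such pairs~$(G,\calF)$.
In particular, the bound is attained whenever it is finite.
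\end{enumerate}
\end{thm}

For a regular CW-complex, such as a simplicial complex, the smallest admissible sequences are automatically non-increasing.
Part~\ref{item:upper} follows from a finer statement about individual chains of cells (Theorem~\ref{thm:main}), which contains both Theorem~\ref{thm:CLL} and~\eqref{eqn:Lueck}.
We record two special cases.

\begin{cor}
\label{cor:uniform}
Let~$X$ be an $n$-dimensional contractible $G$-CW-complex and let $b,c\in\IN$.
If $\cat_\calF(G_v)\le c$ and $\gd_\calF(G_v)\le b$ for all vertices~$v$, then
\[
	\cat_\calF(G)\le n+\Bigl\lfloor\frac{c\,(b+1)}{c+1}\Bigr\rfloor.
\]
In particular, $\cat_\calF(G)\le n+c$ if $b\le c+1$.
\end{cor}

For stabilisers of large geometric dimension, Theorem~\ref{thm:CLL} gives $n+(n+1)c$ and~\eqref{eqn:Lueck} gives~$n+b$.
For instance, if $c=1$ and~$b=n$, the better of these is~$2n$, while Corollary~\ref{cor:uniform} gives $\lceil 3n/2\rceil$.

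\begin{cor}
\label{cor:gog}
Suppose that~$G$ splits as a graph of groups with vertex groups~$G_v$ and edge groups~$G_e$.
Then $\cat_\calF(G)$ is at most each of the following:
\begin{enumerate}[label=\enum]
\item $\max\bigl\{\sup_v\cat_\calF(G_v),\ \sup_e\cd(G_e)+1\bigr\}$;
\item\label{item:gog2} $\max\bigl\{\sup_v\cat_\calF(G_v)+1,\ \sup_e\gd_\calF(G_e)\bigr\}$;
\item\label{item:gog3} $\max\bigl\{\sup_v\gd_\calF(G_v),\ \sup_e\cat_\calF(G_e)+1\bigr\}$.
\end{enumerate}
\end{cor}

If one knows only that the vertex stabilisers have category at most~$c$, then Theorem~\ref{thm:optimal}~\ref{item:sharp} shows that the bound $n+(n+1)c$ cannot be lowered for general families.
For $c=1$ this bound is~$2n+1$.
The amenable family does better.

\begin{thm}
\label{thm:amenable}
Let~$X$ be an $n$-dimensional contractible $G$-CW-complex such that $\cat_\AME(G_v)\le 1$ for all vertices~$v$.
Then
\[
	\cat_\AME(G)\le n+1.
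\]
\end{thm}

This is optimal as well.
The product of $n+1$ free groups of rank two acts on a product of $n$~trees with free stabilisers, and it has amenable category~$n+1$~\cite{Li23}.
We do not know whether $\cat_\AME(G_v)\le c$ implies $\cat_\AME(G)\le n+c$ when~$c\ge 2$.

\subsection*{Applications}
Consider a smooth bundle of closed manifolds whose fibre has dimension at least two and fundamental group of amenable category at most one.
We show that the total space has zero simplicial volume, whatever the base is (Theorem~\ref{thm:bundles}).
For such fibres this removes a restriction on the dimension of the base in a result of L\"oh--Moraschini~\cite{LM22}.
We also obtain vanishing results for gluings along boundaries that may be aspherical and non-amenable (Theorem~\ref{thm:gluings}).

Finally, the Dranishnikov--Sadykov formula~\cite{DS19} for the topological complexity of a free product holds for all non-trivial groups (Theorem~\ref{thm:TC}).

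\section{Combination of open covers via joins}
We prove the upper bound in Theorem~\ref{thm:optimal}.
Over some of the cells we assemble the covers of the stabilisers into a join, as is done for a single pushout in~\cite[Lemma~2.4]{CLL25}.
Over the other cells we insert nothing, and we then apply the argument behind~\eqref{eqn:Lueck} to the resulting complex instead of~$X$.

Throughout, stabilisers of cells fix these cells pointwise, products and joins carry the CW-topology, and $\sup\emptyset=0$.
We fix a group~$G$, a family~$\calF$, and a model~$E$ for~$E_\calF G$, with skeleta~$E^{(m)}$.
For every subgroup~$H$, the spaces~$EG$ and~$E$ are also the corresponding classifying spaces of~$H$.

For a $G$-CW-complex~$Y$, let $\cat^G_\calF(Y)$ be the least~$m$ for which there is a $G$-map $Y\to E^{(m)}$.

\begin{prop}[{\cite[Lemma~7.6]{CLM22}}]
\label{prop:CLM}
Every connected CW-complex~$Y$ with fundamental group~$G$ satisfies $\cat_\calF(Y)=\cat^G_\calF(\widetilde{Y})$.
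\end{prop}

In particular, $\cat_\calF(G)=\cat^G_\calF(EG\times X)$ for every contractible $G$-CW-complex~$X$.

\begin{lem}
\label{lem:extension}
Let~$H$ be a subgroup of~$G$ and let $i,m\in\IN$.
An $H$-map $W_0\to E^{(m)}$ extends to an $H$-map $W\to E^{(m)}$ in each of the following cases:
\begin{enumerate}[label=\enum]
\item\label{item:ext_dim}
$(W,W_0)$ is an $H$-CW-pair with isotropy in~$\calF$ and $\dim(W)\le m$;
\item\label{item:ext_gd}
$(W,W_0)=E\times(D^i,S^{i-1})$ and $\gd_\calF(H)+i\le m$;
\item\label{item:ext_cd}
$(W,W_0)=EG\times(D^i,S^{i-1})$ and $\cd(H)+i\le m$.
\end{enumerate}
\begin{proof}
(i) For~$F\in\calF$, the $F$-fixed set of~$E^{(m)}$ is the $m$-skeleton of a contractible complex and hence $(m-1)$-connected.
We can therefore extend over one orbit of cells at a time.

(ii) The solvability of the extension problem depends only on the $H$-homotopy type of the pair.
We replace the factor~$E$ by a model for~$H$ of dimension~$\gd_\calF(H)$ and apply~(i).

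(iii) If $m\le 1$, then $\gd(H)=\cd(H)$ by the Stallings--Swan theorem~\cite{Sta68,Swa69}, and we argue as in~(ii).
If $m\ge 2$, then $E^{(m)}$ is simply connected, and the obstructions lie in the groups
\[
	H^{q+1}\bigl(BH\times(D^i,S^{i-1});\pi_q(E^{(m)})\bigr)\cong H^{q+1-i}\bigl(H;\pi_q(E^{(m)})\bigr).
\]
For $q<m$ the coefficients vanish, and for $q\ge m$ we have $q+1-i>\cd(H)$.
\end{proof}
\end{lem}

For $G$-CW-complexes~$Y$ and~$X$, the space $Y\times X^{(i)}$ arises from $Y\times X^{(i-1)}$ by attaching one copy of $G\times_{G_\sigma}(Y\times D^i)$ for each orbit of $i$-cells~$\sigma$.
So parts~\ref{item:ext_gd} and~\ref{item:ext_cd} can be used to construct $G$-maps on~$E\times X$ and~$EG\times X$ by induction over the skeleta of~$X$.

For distinct cells~$\tau,\sigma$ of~$X$, we write $\tau<\sigma$ if~$\tau$ lies in the smallest subcomplex containing~$\sigma$.
This implies $\dim(\tau)<\dim(\sigma)$ and $G_\sigma\subset G_\tau$.
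We now state the general form of our upper bound.

\begin{thm}
\label{thm:main}
Let~$X$ be a $G$-CW-complex, let~$A$ be a $G$-invariant set of cells of~$X$, and let~$m\in\IN$.
Suppose that every chain of cells $\sigma_0<\dots<\sigma_p$ satisfies at least one of the following conditions:
\begin{enumerate}[label=\rm{(\alph*)}]
\item\label{item:a} $p+\cd(G_{\sigma_p})\le m$;
\item\label{item:b} $p+\sum_{\sigma_i\in A}\cat_\calF(G_{\sigma_i})\le m$, and for all~$i$ with $\sigma_i\notin A$ we have
\[
	\gd_\calF(G_{\sigma_i})+\#\{j<i\mid\sigma_j\notin A\}\le m.
\]
\end{enumerate}
Then $\cat^G_\calF(EG\times X)\le m$.
\begin{proof}
Let~$\Delta$ be the simplicial complex whose simplices are the chains of cells of~$X$.
It is a $G$-CW-complex, and the stabiliser of $\sigma_0<\dots<\sigma_p$ is~$G_{\sigma_p}$.
The subcomplex spanned by the cells~$\tau\le\sigma$ is a cone fixed by~$G_\sigma$.
Mapping each cell~$\sigma$ into this cone, inductively over the skeleta, we obtain a $G$-map $X\to\Delta$.
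It thus suffices to construct a $G$-map $EG\times\Delta\to E^{(m)}$.

Condition~\ref{item:b} passes to subchains, so it defines a $G$-subcomplex~$L$ of~$\Delta$.
The simplices outside~$L$ satisfy~\ref{item:a}.
By Lemma~\ref{lem:extension}~\ref{item:ext_cd}, it suffices to construct a $G$-map $EG\times L\to E^{(m)}$.

For a vertex~$\sigma$ of~$L$, let~$N_\sigma$ be the $\cat_\calF(G_\sigma)$-skeleton of~$E$ if~$\sigma\in A$, and a point otherwise.
By Proposition~\ref{prop:CLM}, there are $G_\sigma$-maps $\nu_\sigma\colon EG\to N_\sigma$.
Choosing them on orbit representatives and translating, we arrange that $\nu_{g\sigma}(gy)=g\nu_\sigma(y)$ for all~$g\in G$.
We form the union of joins
\[
	J\coloneqq\bigcup_{(\sigma_0<\dots<\sigma_p)\in L}
	\bigl(\{\sigma_0\}\times N_{\sigma_0}\bigr)*\dots*\bigl(\{\sigma_p\}\times N_{\sigma_p}\bigr).
\]
With the diagonal action this is a $G$-CW-complex, and we have a $G$-map
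\[
	EG\times L\to J,\qquad
	\Bigl(y,\sum_i t_i\sigma_i\Bigr)\mapsto\sum_i t_i\bigl(\sigma_i,\nu_{\sigma_i}(y)\bigr).
\]
Together with a $G$-map $EG\to E$, it yields a $G$-map $EG\times L\to E\times J$.

Let~$\rho$ be a cell of~$J$ lying over the chain $\sigma_0<\dots<\sigma_p$.
If some~$\sigma_i$ belongs to~$A$, then~$G_\rho$ fixes a point of~$E$.
Hence $\gd_\calF(G_\rho)=0$, and $\dim(\rho)\le m$ by the first inequality in~\ref{item:b}.
If no~$\sigma_i$ belongs to~$A$, then~$\rho$ is a $p$-simplex with stabiliser~$G_{\sigma_p}$, and the second inequality in~\ref{item:b} applies with~$i=p$.
In both cases
\[
	\gd_\calF(G_\rho)+\dim(\rho)\le m.
\]
Lemma~\ref{lem:extension}~\ref{item:ext_gd} now provides a $G$-map $E\times J\to E^{(m)}$.
\end{proof}
\end{thm}

\begin{rem}
The choice $A=\emptyset$ gives~\eqref{eqn:Lueck}.
Taking~$A$ to be the set of all cells gives Theorem~\ref{thm:CLL}, even with~$\cd$ in place of~$\gd$.
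Indeed, for a chain $\sigma_0<\dots<\sigma_p$ set
\[
	e_i\coloneqq i+\min\Bigl\{\cd(G_{\sigma_i}),\ \sum_{j\le i}\cat_\calF(G_{\sigma_j})\Bigr\}.
\]
Then $e_0\le d_0$, and for $i\ge 1$ the number~$e_i$ is at most $\cd(G_{\sigma_i})+\dim(\sigma_i)$ and at most $e_{i-1}+\cat_\calF(G_{\sigma_i})+1$.
By induction, $e_p\le d_{\dim(\sigma_p)}\le d_n$.
\end{rem}

The optimal bound requires an intermediate choice of~$A$, which we make greedily.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}~\ref{item:upper}]
We show that every $G$-CW-complex~$X$ of type $\data$, contractible or not, satisfies
\begin{equation}
\label{eqn:upper}
	\cat^G_\calF(EG\times X)\le D\data.
\end{equation}
We may assume that $m\coloneqq D\data$ is finite.
Define $R\subset\{0,\ldots,n\}$ recursively by
\[
	i\in R\iff b_i+\iota(i)>m,
	\qquad\text{where }\iota(i)\coloneqq\#\bigl(\{0,\ldots,i-1\}\setminus R\bigr).
\]
Let~$A$ be the set of cells whose dimension lies in~$R$.

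Consider a chain $\sigma_0<\dots<\sigma_p$ and set $k\coloneqq\dim(\sigma_p)\ge p$.
If $k+g_k\le m$, then~\ref{item:a} holds.
Suppose that $k+g_k>m$.
The second inequality in~\ref{item:b} holds by the definition of~$R$.
If $R\cap\{0,\ldots,k\}$ is empty, the first one holds because $p\le n\le m$.
Otherwise, let $i_0<\dots<i_r$ be the elements of $R\cap\{0,\ldots,k\}$.
Then $\iota(i_s)=i_s-s$, so $b_{i_s}+i_s-s>m$ for all~$s$.
The definition of~$D\data$ forces $k+\sum_s c_{i_s}\le m$, which gives the first inequality in~\ref{item:b}.
Thus Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
We take $c_i=c$, $g_i=\infty$, and $b_i=b$ for all~$i$.
Each minimum in Definition~\ref{defn:D} is at most
\[
	n+\min\{(r+1)c,\ b-r\}\le n+\frac{(r+1)c+c\,(b-r)}{c+1}=n+\frac{c\,(b+1)}{c+1}.
	\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gog}]
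We use the Bass--Serre tree and the smallest admissible sequences, so that $c_1\le c_0$.
For $n=1$, the number~$D\data$ is the largest of
\begin{align*}
	&\min\{g_0,\,c_0,\,b_0\}, && \min\{g_1+1,\,c_1+1,\,b_1+1\},\\
	&\min\{g_1+1,\,c_0+1,\,b_0\}, && \min\{g_1+1,\,c_0+c_1+1,\,b_0,\,b_1\}.
\end{align*}
Each of these is bounded by each of the three maxima in the statement.
\end{proof}

\section{Optimality of the bound}
We prove Theorem~\ref{thm:optimal}~\ref{item:sharp}.
We first construct a highly connected $\IZ^d$-space as an iterated join, together with a map to a low-dimensional base.
Joins are used in a similar way by Balitskiy--Berdnikov~\cite[Theorem~2.2]{BB} to show the sharpness of a fibring inequality for Urysohn width.
We then make the base, the fibres, and the total space aspherical by hyperbolisation.

\begin{setup}
\label{setup:sharp}
Let~$k\in\IN$ and let $R\subset\{0,\ldots,k\}$ be non-empty.
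\begin{itemize}
\item For~$j\in R$, let~$a_j\in\IN$. We set $a\coloneqq\sum_{j\in R}a_j$ and $d\coloneqq k+a$.
\item For $l\in\{0,\ldots,k+1\}$, let $\iota(l)\coloneqq\#(\{0,\ldots,l-1\}\setminus R)$ and $\Pi_l\coloneqq\IZ^{d-\iota(l)}$.
Thus $\Pi_l=\Pi_{l+1}$ if~$l\in R$, and $\Pi_l=\Pi_{l+1}\times\IZ$ otherwise.
Each~$\Pi_l$ is a direct factor of $\Pi\coloneqq\Pi_0=\IZ^d$.
\item For~$j\in R$, let~$K_j$ be the join of $a_j+1$ copies of the discrete set~$\Pi_j$, and let~$CK_j$ be the cone on~$K_j$.
The group~$\Pi_j$ permutes the simplices of~$K_j$ freely, and~$\Pi$ acts through the projection to~$\Pi_j$.
\end{itemize}
\end{setup}

\begin{prop}
\label{prop:sharp}
In the situation of Setup~\ref{setup:sharp}, there exist a group~$G$, a homomorphism $\varphi\colon G\to\IZ^d$, and a contractible $G$-CW-complex~$X$ of dimension at most~$k$ with the following properties, where~$\calF$ is the family of subgroups of~$\ker(\varphi)$:
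\begin{enumerate}[label=\enum]
\item\label{item:sharp_cat} $\cat_\calF(G)\ge d$;
\item\label{item:sharp_gd} Every cell~$\sigma$ of~$X$ satisfies $\gd(G_\sigma)\le a$;
\item\label{item:sharp_stab} For every cell~$\sigma$ with $G_\sigma\notin\calF$, there is~$j\in R$ with $j\ge\dim(\sigma)$ such that $\cat_\calF(G_\sigma)\le a_j$ and $\gd_\calF(G_\sigma)\le d-\iota(j)$.
\end{enumerate}
\end{prop}

We begin with the base.
For a regular $\Pi_{l+1}$-CW-complex~$W$, define a regular $\Pi_l$-CW-complex
\[
	\Phi_l(W)\coloneqq
	\begin{cases}
		\pt*W & \text{if } l\in R;\\
		(W\times\IR)\cup_{W\times\IZ}\bigl((\Pi_{l+1}*W)\times\IZ\bigr) & \text{if } l\notin R.
	\end{cases}
\]
In the second case we have attached to~$W\times\IR$ one cone on~$W$ for each element of~$\Pi_l$, and~$\Pi_l$ permutes these cones freely.
Set $B_{k+1}\coloneqq\emptyset$ and $B_l\coloneqq\Phi_l(B_{l+1})$, so that $\dim(B_l)=k-l$.
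For~$j\in R$, we define subcomplexes $B_l^j\subset B_l$ by
\[
	B_j^j\coloneqq B_{j+1}
	\qquad\text{and}\qquad
	B_l^j\coloneqq\Phi_l(B_{l+1}^j)\quad\text{for } l<j.
\]
The total spaces are
\[
	Z_l\coloneqq\Bigl\{\bigl(x,(v_j)_j\bigr)\in B_l\times\prod_{j\in R,\ j\ge l}CK_j
	\Bigm| \text{for each~$j$: } x\in B_l^j \text{ or } v_j\in K_j\Bigr\}.
\]
We abbreviate $B\coloneqq B_0$, $B^j\coloneqq B_0^j$, and $Z\coloneqq Z_0$.

\begin{lem}
\label{lem:base}
In the situation of Setup~\ref{setup:sharp}, the following hold:
\begin{enumerate}[label=\enum]
\item\label{item:base_stab}
Let~$\tau$ be a cell of~$B_l$ with non-trivial stabiliser in~$\Pi_l$.
Then there is~$j\in R$ with $j\ge l+\dim(\tau)$ such that $\tau\not\subset B_l^j$ and the stabiliser of~$\tau$ lies in~$\Pi_j$;
\item\label{item:base_conn}
The space~$Z$ is $(d-1)$-connected.
\end{enumerate}
\begin{proof}
(i) We use downward induction on~$l$.
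If~$l\in R$ and~$\tau$ is the cone point, we take~$j=l$.
Every other cell with non-trivial stabiliser is of the form~$\tau'$ or~$\pt*\tau'$ (if~$l\in R$), or is the product of~$\tau'$ with a cell of~$\IR$ (if~$l\notin R$), where~$\tau'$ is a cell of~$B_{l+1}$.
It has the same stabiliser as~$\tau'$ and dimension at most $\dim(\tau')+1$.
Hence the index~$j$ obtained for~$\tau'$ works.

(ii) Let $P\coloneqq\prod_{j\in R,\,j>l}CK_j$.
Let $M\subset(\pt*B_{l+1})\times P$ be the subspace on which $x\in\pt*B^j_{l+1}$ or $v_j\in K_j$ for each~$j>l$ in~$R$.
This is the mapping cylinder of the projection $Z_{l+1}\to P$, so it is contractible.
If~$l\in R$, then
\[
	Z_l=(M\times K_l)\cup(Z_{l+1}\times CK_l)\simeq Z_{l+1}*K_l.
\]
If~$l\notin R$, then~$Z_l$ arises from $Z_{l+1}\times\IR$ by attaching copies of~$M$, indexed by~$\Pi_l$, along slices $Z_{l+1}\times\{t\}$.
In this case $Z_l\simeq Z_{l+1}*\Pi_l$.
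Since $Z_{k+1}=\emptyset$, the space~$Z$ is homotopy equivalent to a join of $k+1+a=d+1$ non-empty discrete sets.
\end{proof}
\end{lem}

We recall Gromov's M\"obius band hyperbolisation~\cite[Section~3.4]{Gromov87}, see also~\cite[Section~4]{DJ91}.
It turns a finite-dimensional cubical complex~$W$ into a cube complex~$hW$ of the same dimension.
The $1$-skeleton is kept, and inductively each cube~$Q$ of dimension~$q\ge 2$ is replaced by
\[
	hQ\coloneqq\bigl(h(\partial Q)\times[-1,1]\bigr)\big/(x,t)\sim(-x,-t).
\]
Here $x\mapsto -x$ is the free involution induced by the central symmetry of~$Q$, and the new cubes are the images of $\tau\times[-1,1]$ for cubes~$\tau$ of~$h(\partial Q)$.
Thus~$hQ$ is a compact connected $q$-manifold with boundary~$h(\partial Q)$.
The construction is functorial for embeddings and has the following properties.

\begin{enumerate}[label=\rm{(H\arabic*)}]
\item\label{item:H1}
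The complexes~$hW$ and~$W$ have the same vertices, and the vertex links of~$hW$ are the barycentric subdivisions of those of~$W$.
So these links are flag complexes, and for a subcomplex $W'\subset W$ the links in~$hW'$ are full subcomplexes.
\item\label{item:H2}
Consequently, $hW$ is non-positively curved and $hW'\to hW$ is a local isometry.
The components of~$hW'$ are therefore aspherical and $\pi_1$-injective in~$hW$~\cite[II.5.20, II.4.1, II.4.14]{BH99}.
\item\label{item:H3}
Sending each $q$-cube~$Q$ to the sum of the $q$-cubes of~$hQ$ defines a natural augmentation-preserving chain map $C_*(W;\IF_2)\to C_*(hW;\IF_2)$.
\end{enumerate}
We apply~$h$ to a simplicial complex through its canonical cubical subdivision, and to~$B$ through its barycentric subdivision.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $d=0$ the trivial group acting on a point will do, so let~$d\ge 1$.
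Consider the $\Pi$-invariant subcomplex
\[
	Y\coloneqq\Bigl\{\bigl(x,(v_j)_j\bigr)\in hB\times\prod_{j\in R}hCK_j
	\Bigm|\text{for each~$j$: } x\in hB^j\text{ or } v_j\in hK_j\Bigr\}.
\]
It has the same vertices as the cubulated space~$Z$ and contains its $1$-skeleton.
Hence~$Y$ is connected.
We have $Y=\bigcup_\tau\tau\times Y_\tau$, where~$\tau$ runs over the cubes of~$hB$ and
\[
	Y_\tau\coloneqq\prod_{j\colon\tau\subset hB^j}hCK_j\ \times\prod_{j\colon\tau\not\subset hB^j}hK_j.
\]

\emph{The action of~$\Pi$ on~$Y$ is free.}
For a cube~$\tau$ of~$hB$, let~$\overline{\tau}$ be the smallest closed cell of~$B$ with $\tau\subset h\overline{\tau}$.
Then $\dim(\tau)\le\dim(\overline{\tau})$.
The stabiliser~$\Pi_\tau$ of~$\tau$ equals that of~$\overline{\tau}$ and fixes~$\tau$ pointwise.
By Lemma~\ref{lem:base}~\ref{item:base_stab}, either~$\Pi_\tau$ is trivial or there is~$j\in R$ with
\begin{equation}
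\label{eqn:j}
	j\ge\dim(\tau),\qquad \Pi_\tau\subset\Pi_j,\qquad hK_j\text{ is a factor of }Y_\tau.
\end{equation}
As~$\Pi_j$ acts freely on~$hK_j$, the group~$\Pi_\tau$ acts freely on~$Y_\tau$ in both cases.

\emph{The complex~$Y$ is aspherical.}
Let~$y$ be a vertex of~$Y$.
Its link in the ambient product is a join of flag complexes and hence flag.
An ambient cube at~$y$ fails to lie in~$Y$ if and only if, for some~$j$, its factor in~$hB$ is not contained in~$hB^j$ and its factor in~$hCK_j$ is not contained in~$hK_j$.
By the fullness in~\ref{item:H1}, each of these two conditions is witnessed by the corresponding coordinate of~$y$ or by an edge at this coordinate.
Such a cube therefore has a face of dimension at most~$2$ that contains~$y$ and does not lie in~$Y$.
It follows that the link of~$y$ in~$Y$ is flag.
So~$Y$ is non-positively curved and its universal covering~$\widetilde{Y}$ is contractible.

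We set $G\coloneqq\pi_1(Y/\Pi)$, and we let $\varphi\colon G\to\Pi$ be the epimorphism associated with the covering $Y\to Y/\Pi$.

\emph{Proof of~\ref{item:sharp_cat}.}
By Lemma~\ref{lem:base}~\ref{item:base_conn}, there is a cellular $\Pi$-map $\IR^d\to Z$.
Since~$\Pi$ acts freely on~$Y$, there is a cellular $\Pi$-map $Y\to\IR^d$.
The tensor product of the chain maps in~\ref{item:H3} restricts to a $\Pi$-chain map $C_*(Z;\IF_2)\to C_*(Y;\IF_2)$.
The composition
\[
	C_*(\IR^d;\IF_2)\to C_*(Z;\IF_2)\to C_*(Y;\IF_2)\to C_*(\IR^d;\IF_2)
\]
is an augmentation-preserving self-map of a free $\IF_2\Pi$-resolution of~$\IF_2$, and so it is $\Pi$-homotopic to the identity.
Hence the map from~$Y/\Pi$ to the torus~$\IR^d/\Pi$ is surjective on~$H_d(-;\IF_2)$.
The coordinate classes of the torus thus pull back to classes $\theta_1,\ldots,\theta_d\in H^1(Y/\Pi;\IF_2)$ with non-zero product.

Each~$\theta_i$ vanishes on every open set whose path-components have $\pi_1$-image in~$\ker(\varphi)$.
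If $d$~such sets covered~$Y/\Pi$, the product $\theta_1\cdots\theta_d$ would be zero.
Therefore $\cat_\calF(G)\ge d$.

\emph{Construction of~$X$.}
By~\ref{item:H2}, the components of~$Y_\tau$ are aspherical and $\pi_1$-injective in~$\prod_j hCK_j$.
Projecting~$Y$ to this product, we see that the components of~$\tau\times Y_\tau$ are $\pi_1$-injective in~$Y$.
So each component of the preimage of~$\tau\times Y_\tau$ in~$\widetilde{Y}$ has the form~$\tau\times V$, where~$V$ is the contractible universal covering of a component of~$Y_\tau$.

The space~$\widetilde{Y}$ is built, in order of increasing~$\dim(\tau)$, by attaching the pieces~$\tau\times V$ along~$\partial\tau\times V$.
Let~$X$ be obtained from~$\widetilde{Y}$ by collapsing each set~$\{x\}\times V$, with~$x$ in the interior of~$\tau$, to a point.
Since~$V$ is connected, the attaching maps descend.
Thus~$X$ is a $G$-CW-complex with one cell~$\sigma$ of dimension~$\dim(\tau)\le k$ for each piece~$\tau\times V$.
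By the gluing lemma for homotopy equivalences and induction over the skeleta, $\widetilde{Y}\to X$ is a homotopy equivalence.
Hence~$X$ is contractible.

The stabiliser~$G_\sigma$ is the stabiliser of the piece~$\tau\times V$.
It satisfies $\varphi(G_\sigma)\subset\Pi_\tau$ and acts freely on~$V$, with quotient a component of~$Y_\tau/\Pi_\tau$.

\emph{Proof of~\ref{item:sharp_gd}.}
Let~$\alpha$ be an $a_j$-simplex of~$K_j$.
By~\ref{item:H1}, the hyperbolised cone~$hC\alpha$ is a compact connected $(a_j+1)$-manifold whose boundary contains~$h\alpha$.
The $a_j$-cubes of~$h\alpha$ are free faces in~$hCK_j$.
Starting at one of them and following a maximal tree in the dual graph of~$hC\alpha$, we collapse all $(a_j+1)$-cubes of~$hC\alpha$.
This leaves the intersections with the other hyperbolised cones untouched.
It can be done equivariantly, because~$\Pi_j$ permutes the simplices~$\alpha$ freely.

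Thus~$hCK_j$ deformation retracts $\Pi$-equivariantly onto a complex of dimension at most~$a_j$.
Consequently, $Y_\tau/\Pi_\tau$ is homotopy equivalent to a complex of dimension at most~$a$, and $\gd(G_\sigma)\le a$.

\emph{Proof of~\ref{item:sharp_stab}.}
If $G_\sigma\notin\calF$, then~$\Pi_\tau$ is non-trivial, and we take~$j$ as in~\eqref{eqn:j}.
The composition $V\to Y_\tau\to hK_j$ is a $G_\sigma$-map from a model for~$EG_\sigma$ to an $a_j$-dimensional complex all of whose isotropy groups equal $G_\sigma\cap\ker(\varphi)$.
By Lemma~\ref{lem:extension}~\ref{item:ext_dim} and Proposition~\ref{prop:CLM}, we get $\cat_\calF(G_\sigma)\le a_j$.
Moreover, $G_\sigma$ acts on~$\IR^{d-\iota(j)}$ through~$\Pi_j$, and this is a classifying space for the family of subgroups of $G_\sigma\cap\ker(\varphi)$.
Hence $\gd_\calF(G_\sigma)\le d-\iota(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}~\ref{item:sharp}]
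Let~$d$ be an integer with $n\le d\le D\data$.
Choose $i_0<\dots<i_r\le k$ for which the minimum in Definition~\ref{defn:D} is at least~$d$, and set $R\coloneqq\{i_0,\ldots,i_r\}$.
Then
\[
	0\le d-k\le\sum_{j\in R}c_j,\qquad d-k\le g_k,\qquad d-\iota(j)\le b_j\quad\text{for all }j\in R.
\]
Choose $a_j\in\IN$ with $a_j\le c_j$ and $\sum_{j\in R}a_j=d-k$.
As the three sequences are non-increasing, the complex~$X$ from Proposition~\ref{prop:sharp} has type~$\data$, and $\cat_\calF(G)\ge d$.
\end{proof}

\section{Stabilisers of amenable category one}
We prove Theorem~\ref{thm:amenable}.
A group has amenable category at most one if and only if it acts without inversions on a tree with amenable stabilisers~\cite[Proposition~5.3]{CLM22}.
Let~$H$ act in this way on a tree~$T$, with set of ends~$\partial T$.
We use two standard facts.

First, the stabiliser of an end is amenable.
Indeed, the shift towards the end is a homomorphism to~$\IZ$ whose kernel is an increasing union of subgroups of vertex stabilisers.
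Hence the stabiliser of a pair of ends is amenable too.

Second, an amenable group acting on a tree preserves a vertex, an end, or a pair of ends~\cite{PV91}.
For an amenable subgroup~$F$ of~$H$ that fixes no vertex, let $\Omega(F)\subset\partial T$ be the set of ends with finite $F$-orbit.
This set is non-empty.
It has at most two elements, since the median of three such ends would have a finite orbit and~$F$ would then fix a vertex.

\begin{lem}
\label{lem:gd3}
If $\cat_\AME(H)\le 1$, then $\gd_\AME(H)\le 3$.
\begin{proof}
Let~$\Theta$ be the graph whose vertices are the subsets of~$\partial T$ with one or two elements, with an edge for each proper inclusion.
The join~$T*\Theta$ has dimension at most~$3$ and amenable isotropy.
Let~$F$ be an amenable subgroup of~$H$.
If~$F$ fixes a vertex of~$T$, then~$T^F$ is a tree.
Otherwise, $\Theta^F$ is a cone with apex~$\Omega(F)$.
In both cases $(T*\Theta)^F=T^F*\Theta^F$ is contractible.
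\end{proof}
\end{lem}

This already gives the bound~$n+2$ by Corollary~\ref{cor:uniform}.
The next lemma saves the remaining dimension.

\begin{lem}
\label{lem:two_trees}
Let~$H$ act without inversions on trees~$T$ and~$T'$, both with amenable stabilisers.
Then $T\sqcup T'$ admits an $H$-map to a contractible $H$-CW-complex of dimension at most~$2$ with amenable isotropy.
\begin{proof}
Call a cell~$\sigma$ of~$T'$ \emph{large} if~$H_\sigma$ fixes no vertex of~$T$, and in this case write $\Omega(\sigma)\coloneqq\Omega(H_\sigma)\subset\partial T$.
If~$v$ is an endpoint of a large edge~$e$, then~$v$ is large and $\Omega(v)\subset\Omega(e)$.
So the large cells form a subforest of~$T'$.
We claim that each of its components~$\Lambda$ has amenable stabiliser.

If $\#\Omega(v)=2$ for all vertices~$v$ of~$\Lambda$, then~$\Omega$ is constant on~$\Lambda$, and the stabiliser of~$\Lambda$ preserves a pair of ends of~$T$.
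Otherwise, it suffices to show that all singletons~$\Omega(v)$ with~$v\in\Lambda$ coincide, because then the stabiliser fixes an end of~$T$.

Suppose that $\Omega(v)=\{\xi\}\neq\{\eta\}=\Omega(w)$, with $v,w\in\Lambda$ at minimal distance among such pairs.
By minimality, $\Omega$ has two elements at each interior vertex of the segment~$[v,w]$.
Hence $\Omega=\{\xi,\eta\}$ on all edges of~$[v,w]$.
Let~$e$ and~$e'$ be the edges of~$[v,w]$ at~$v$ and~$w$, respectively.
Fix a vertex~$x$ on the line in~$T$ between~$\xi$ and~$\eta$.

The group $H_e\subset H_v$ fixes~$\xi$ and~$\eta$ but no vertex of~$T$.
So it contains an element~$t$ that translates this line towards~$\eta$.
Since $\eta\notin\Omega(v)$, there is~$g\in H_v$ with $g\eta\neq\eta$.
The commutator $u\coloneqq gtg^{-1}t^{-1}\in H_v$ has zero shift, so it fixes a ray towards~$\xi$ pointwise.
The only ends fixed by~$gtg^{-1}$ are~$\xi$ and~$g\eta$, which gives $u\eta\notin\{\xi,\eta\}$.
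Therefore the elements $u_i\coloneqq t^iut^{-i}$ lie in~$H_v\cap H_x$ for all large~$i$, and the ends $u_i\eta=t^iu\eta$ are pairwise distinct.

As $\Omega(u_ie)=\{\xi,u_i\eta\}$, the edges~$u_ie$ at~$v$ are pairwise distinct.
Thus a vertex or end~$z$ of~$T'$ has infinite $H_x$-orbit whenever the geodesic from~$v$ to~$z$ starts with~$e$.
By symmetry, the same holds whenever the geodesic from~$w$ to~$z$ starts with~$e'$.
Every~$z$ is of one of these two kinds.
This contradicts the amenability of~$H_x$ and proves the claim.

Collapsing each component~$\Lambda$ to a point, we obtain an $H$-tree~$T''$ with amenable stabilisers and an $H$-map $T'\to T''$.
The stabiliser of each edge~$e$ of~$T''$ fixes a vertex~$x_e$ of~$T$, and we choose these vertices equivariantly.
Let~$S$ be the vertex set of~$T''$.
The join~$T*S$ is contractible, has dimension at most~$2$, has amenable isotropy, and contains~$T$.
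Sending each edge~$e$ of~$T''$ with endpoints~$v,w$ to the path $v,x_e,w$ defines an $H$-map $T''\to T*S$.
\end{proof}
\end{lem}

Theorem~\ref{thm:amenable} is the contractible case of the following.

\begin{thm}
\label{thm:amenable_general}
Let~$X$ be an $n$-dimensional $G$-CW-complex with $\cat_\AME(G_v)\le 1$ for all vertices~$v$.
Then $\cat^G_\AME(EG\times X)\le n+1$.
\begin{proof}
Let~$E$ be a model for~$E_\AME G$.
We construct $G$-maps $EG\times X^{(i)}\to E^{(i+1)}$ by induction on~$i$.
For~$i=0$, we choose for each vertex~$v$, equivariantly, a $G_v$-tree~$T_v$ with amenable stabilisers and $G_v$-maps $EG\to T_v\to E^{(1)}$.

Let~$\sigma$ be an $i$-cell with~$i\ge 1$ and set $H\coloneqq G_\sigma$.
The $H$-map that we have to extend factors as
\[
	EG\times S^{i-1}\xrightarrow{\ \alpha\ }W\xrightarrow{\ \beta\ }E^{(i+1)}.
\]
Here $W=T_v\sqcup T_w$ if~$\sigma$ is an edge with endpoints~$v,w$, and $W=E^{(i)}$ if~$i\ge 2$.
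In both cases~$W$ has amenable isotropy and dimension at most~$i$.
There is an $H$-map $\gamma\colon W\to N$ to a contractible $H$-CW-complex~$N$ with amenable isotropy and dimension at most~$i+1$.
For~$i=1$ this is Lemma~\ref{lem:two_trees}.
For~$i\ge 2$ we take~$N$ to be the model for~$E_\AME H$ from Lemma~\ref{lem:gd3}, which applies because~$H$ lies in a vertex stabiliser.

By Lemma~\ref{lem:extension}~\ref{item:ext_dim}, there are an $H$-map $\zeta\colon N\to E^{(i+1)}$ and an $H$-homotopy from~$\beta$ to~$\zeta\circ\gamma$ inside~$E^{(i+1)}$.
Since~$N$ is contractible and~$H$ acts freely on~$EG$, the map~$\gamma\circ\alpha$ extends equivariantly over~$EG\times D^i$.
By the homotopy extension property, so does~$\beta\circ\alpha$.
\end{proof}
\end{thm}

\section{Simplicial volume of fibre bundles and gluings}
We combine our estimates with Gromov's vanishing theorem for the simplicial volume~$\|M\|$.

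\begin{thm}[{\cite[p.~41]{Gromov82}}]
\label{thm:Gromov}
An oriented closed connected manifold~$M$ with $\cat_\AME(M)<\dim(M)$ satisfies $\|M\|=0$.
\end{thm}

For a bundle with base~$B$ and fibre~$N$ of amenable category one, L\"oh--Moraschini obtain vanishing when $\dim(N)\ge\dim(B)+2$~\cite[Corollary~1.2]{LM22}.
The following criteria place no restriction on the dimension of the base.

\begin{thm}
\label{thm:bundles}
Let $N\to M\to B$ be a smooth fibre bundle of closed connected manifolds with~$M$ oriented.
Let~$H$ be the image of~$\pi_1(N)$ in~$\pi_1(M)$.
\begin{enumerate}[label=\enum]
\item If $\cat_\AME(\pi_1(N))\le 1$, then $\cat_\AME(M)\le\dim(B)+1$.
If moreover $\dim(N)\ge 2$, then $\|M\|=0$.
\item If $\cat_\AME(H)<\dim(N)$ and $\gd_\AME(H)\le\dim(N)$, then $\|M\|=0$.
\end{enumerate}
\begin{proof}
The group $G\coloneqq\pi_1(M)$ acts on the universal covering~$\widetilde{B}$ with all stabilisers equal to~$H$.
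There is a $G$-map $\widetilde{M}\to EG\times\widetilde{B}$, so Proposition~\ref{prop:CLM} gives
\[
	\cat_\AME(M)\le\cat^G_\AME(EG\times\widetilde{B}).
\]

(i) By Theorems~\ref{thm:amenable_general} and~\ref{thm:Gromov}, it suffices to show that $\cat_\AME(H)\le 1$.
This is clear if~$\pi_1(N)$ is amenable.
Otherwise, $\pi_1(N)$ acts on a tree with amenable stabilisers and preserves no vertex, end, or pair of ends.
It then contains hyperbolic elements, and the union of their axes is an invariant subtree~$T_0$.
A central element is not hyperbolic, as its axis would be invariant.
Its fixed set is thus a non-empty invariant subtree, which contains~$T_0$.
The kernel of $\pi_1(N)\to H$ is the image of~$\pi_2(B)$ and hence central.
So~$H$ acts on~$T_0$ with amenable stabilisers.

(ii) We apply~\eqref{eqn:upper} and the computation in the proof of Corollary~\ref{cor:uniform}, with $c=\dim(N)-1$ and $b=\dim(N)$.
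This yields $\cat_\AME(M)\le\dim(M)-1$, and Theorem~\ref{thm:Gromov} applies.
\end{proof}
\end{thm}

The gluing theorem~\cite[Theorem~3.5]{CLL25} for $n$-manifolds requires boundary groups of geometric dimension at most~$n-2$, which excludes aspherical boundaries.
The following criteria allow them.

\begin{thm}
\label{thm:gluings}
Let~$M$ be an oriented closed connected $n$-manifold that is glued from compact connected $n$-manifolds~$M_j$ along $\pi_1$-injective boundary components~$S_i$.
Suppose that one of the following holds:
\begin{enumerate}[label=\enum]
\item $\cat_\AME(\pi_1(M_j))\le n-2$ for all~$j$, and $\gd_\AME(\pi_1(S_i))\le n-1$ for all~$i$;
\item $\gd_\AME(\pi_1(M_j))\le n-1$ for all~$j$, and $\cat_\AME(\pi_1(S_i))\le n-2$ for all~$i$.
\end{enumerate}
Then $\cat_\AME(M)\le n-1$ and $\|M\|=0$.
\begin{proof}
Pulling back covers along the classifying map gives $\cat_\AME(M)\le\cat_\AME(\pi_1(M))$.
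The gluing splits~$\pi_1(M)$ as a graph of groups with vertex groups~$\pi_1(M_j)$ and edge groups~$\pi_1(S_i)$.
We conclude by Corollary~\ref{cor:gog}~\ref{item:gog2} or~\ref{item:gog3} and Theorem~\ref{thm:Gromov}.
\end{proof}
\end{thm}

\section{Topological complexity of free products}
The topological complexity of a group~$\Gamma$ can be described as $\TC(\Gamma)=\cat_\calD(\Gamma\times\Gamma)$, where~$\calD$ is the family generated by the diagonal subgroup~\cite{FGLO19}.
Dranishnikov--Sadykov~\cite{DS19} proved the following formula for groups whose geometric and cohomological dimensions agree.
Because our bound involves~$\cd$ and not~$\gd$, the argument of~\cite[Theorem~5.2]{CLL25} now gives it in general.

\begin{thm}
\label{thm:TC}
All non-trivial groups~$G$ and~$H$ satisfy
\[
	\TC(G*H)=\max\bigl\{\TC(G),\,\TC(H),\,\cd(G\times H)\bigr\}.
\]
\begin{proof}
Let~$m$ denote the right hand side.
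The inequality $\TC(G*H)\ge m$ is the lower bound for wedges~\cite[Theorem~3.6]{Dra14}, applied to~$BG\vee BH$.
For the converse we may assume that~$m$ is finite.
Then both groups are torsion-free and contain~$\IZ$, so each of $\cd(G)+1$, $\cd(H)+1$, and~$2$ is at most $\cd(G\times H)\le m$.

Let~$T$ be the Bass--Serre tree of $\Gamma\coloneqq G*H$ and let $\Gamma\times\Gamma$ act on~$T\times T$.
The vertex stabilisers are conjugate to $G\times G$, $H\times H$, $G\times H$, or~$H\times G$.
The family~$\calD$ contains the diagonals of the first two and the trivial subgroup, so all four have $\calD$-category at most~$m$.
The edge stabilisers are isomorphic to~$G$ or~$H$, and the stabilisers of squares are trivial.
Theorem~\ref{thm:optimal}~\ref{item:upper}, for the smallest admissible sequences, gives
\[
	\TC(\Gamma)\le\max\{c_0,\,g_1+1,\,g_2+2\}\le m.
	\qedhere
\]
\end{proof}
\end{thm}

\begin{thebibliography}{FGLO19}

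\bibitem[BB20]{BB}
A.~Balitskiy and A.~Berdnikov.
\newblock Waist of maps measured via {U}rysohn width.
\newblock arXiv:2009.04558, 2020.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}, volume 319 of {\em Grundlehren der mathematischen Wissenschaften}.
\newblock Springer, Berlin, 1999.

\bibitem[CLL25]{CLL25}
P.~Capovilla, K.~Li, and C.~L\"oh.
\newblock Combination of open covers with $\pi_1$-constraints.
\newblock arXiv:2505.04292, 2025.

\bibitem[CLM22]{CLM22}
P.~Capovilla, C.~L\"oh, and M.~Moraschini.
\newblock Amenable category and complexity.
\newblock {\em Algebr.\ Geom.\ Topol.}, 22(3):1417--1459, 2022.

\bibitem[DJ91]{DJ91}
M.~W. Davis and T.~Januszkiewicz.
\newblock Hyperbolization of polyhedra.
\newblock {\em J.~Differential Geom.}, 34:347--388, 1991.

\bibitem[Dra14]{Dra14}
A.~Dranishnikov.
\newblock Topological complexity of wedges and covering maps.
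\newblock {\em Proc.\ Amer.\ Math.\ Soc.}, 142:4365--4376, 2014.

\bibitem[DS19]{DS19}
A.~Dranishnikov and R.~Sadykov.
\newblock The topological complexity of the free product.
\newblock {\em Math.~Z.}, 293(1-2):407--416, 2019.

\bibitem[EG57]{EG57}
S.~Eilenberg and T.~Ganea.
\newblock On the {L}usternik-{S}chnirelmann category of abstract groups.
\newblock {\em Ann.\ of Math.~(2)}, 65:517--518, 1957.

\bibitem[EM26]{EM26}
A.~Espinosa~Baro and S.~Mescher.
\newblock On open covers of aspherical spaces satisfying $\pi_1$-constraints and bounded {A}damson cohomology.
\newblock arXiv:2610.07932, 2026.

\bibitem[FGLO19]{FGLO19}
M.~Farber, M.~Grant, G.~Lupton, and J.~Oprea.
\newblock Bredon cohomology and robot motion planning.
\newblock {\em Algebr.\ Geom.\ Topol.}, 19(4):2023--2059, 2019.

\bibitem[GP26]{GP26}
I.~Gkeneralis and S.~Prassidis.
\newblock Combination theorems and the {F}arrell--{J}ones conjecture for graph products of pairs.
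\newblock arXiv:2611.03847, 2026.

\bibitem[Gro82]{Gromov82}
M.~Gromov.
\newblock Volume and bounded cohomology.
\newblock {\em Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.}, (56):5--99, 1982.

\bibitem[Gro87]{Gromov87}
M.~Gromov.
\newblock Hyperbolic groups.
\newblock In {\em Essays in group theory}, volume~8 of {\em Math.\ Sci.\ Res.\ Inst.\ Publ.}, pages 75--263. Springer, New York, 1987.

\bibitem[Li23]{Li23}
K.~Li.
\newblock Amenable covers of right-angled {A}rtin groups.
\newblock {\em Bull.\ Lond.\ Math.\ Soc.}, 55(2):978--989, 2023.

\bibitem[LM22]{LM22}
C.~L\"oh and M.~Moraschini.
\newblock Topological volumes of fibrations: a note on open covers.
\newblock {\em Proc.\ Roy.\ Soc.\ Edinburgh Sect.~A}, 152(5):1340--1360, 2022.

\bibitem[L{\"u}c00]{Lueck00}
W.~L{\"u}ck.
\newblock The type of the classifying space for a family of subgroups.
\newblock {\em J.~Pure Appl.\ Algebra}, 149(2):177--203, 2000.

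\bibitem[PV91]{PV91}
I.~Pays and A.~Valette.
\newblock Sous-groupes libres dans les groupes d'automorphismes d'arbres.
\newblock {\em Enseign.\ Math.~(2)}, 37:151--174, 1991.

\bibitem[Sta68]{Sta68}
J.~R. Stallings.
\newblock On torsion-free groups with infinitely many ends.
\newblock {\em Ann.\ of Math.~(2)}, 88:312--334, 1968.

\bibitem[Swa69]{Swa69}
R.~G. Swan.
\newblock Groups of cohomological dimension one.
\newblock {\em J.~Algebra}, 12:585--610, 1969.

\end{thebibliography}

\end{document}
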